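\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\dev}{\mathfrak{D}}
\newcommand{\jet}{\mathfrak{J}}
\newcommand{\jetd}{\mathbf{d}}
\newcommand{\dM}{\mathrm{d}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\omni}{\mathcal{E}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\CM}{C^{\infty}(M)}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the Chen--Liu theorem\\ on omni-Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Liu proved that Lie algebroid structures on a vector bundle $E$
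of rank at least two correspond bijectively to those Dirac structures in
the omni-Lie algebroid $\dev E\oplus\jet E$ which are graphs of bundle
maps $\jet E\to\dev E$. We derive this theorem from the definitions by
three short identities. The proof needs neither a Lie algebroid structure
on $\jet E$ nor the Courant-type properties of the omni-Lie algebroid.
\end{abstract}

\section{Introduction}

Weinstein \cite{W} found that one algebra, the omni-Lie algebra
$\gl(V)\oplus V$, records every Lie bracket on a vector space $V$: a
bilinear operation is a Lie bracket exactly when the graph of its adjoint
map is a Dirac structure. Chen and Liu \cite{CL} carried this over to a
vector bundle $E$, with the gauge algebroid $\dev E$ and the first jet
bundle $\jet E$ as the two summands. Their main theorem says that, for
$\rank(E)\geq2$, the Dirac structures which are graphs over $\jet E$
correspond bijectively to the Lie algebroid structures on $E$.

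The aim of this note is to prove that theorem (Theorem~\ref{thm:main}
below) in about a page. We work with the sections $\ad_u+\jetd u$, where
$\jetd u$ is the $1$-jet of $u\in\Gamma(E)$. Their values fill the graph,
and three identities then suffice. The first constructs the graph from a
bracket and shows that it is its own orthogonal. The second identifies the
obstruction to its closure with the Jacobiator. The third gives the
linearity of the anchor, and is the only place where the rank matters.

Throughout, $E$ is a real vector bundle of positive rank over a smooth
manifold $M$, bundle maps are smooth and cover the identity, and ``c.p.''
stands for the two further terms obtained by cyclic permutation of the
indices $1,2,3$. We first describe the earlier work and what we take
from it.

\medskip
\noindent\textbf{$\bullet$ Earlier proofs.}
In \cite{CL}, a Dirac graph first makes $\jet E$ a Lie algebroid. The
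subbundle $\Hom(TM,E)$ is shown to be an ideal, and $E$ is recovered as
the quotient. For the converse, the bundle map is defined separately on
the summands of $\Gamma(\jet E)\cong\Gamma(E)\oplus\Gamma(T^*M\otimes E)$,
and the induced bracket is computed on three kinds of pairs of sections.
Chen, Liu and Sheng \cite{CLS} describe all Dirac structures for
$\rank(E)\geq2$ by reduction to $TM\oplus E$; their argument uses an
auxiliary connection and the Leibniz identity on $\dev E\oplus\jet E$.
Lang and Sheng \cite{LS} extend the correspondence to $n$-Lie algebroids.
The outline followed here, in which isotropic graphs are read as
biderivations, is stated by Bi, Vitagliano and Zhang
\cite[Section~3.2]{BVZ}, who refer to \cite{CLS} for the details.

\medskip
\noindent\textbf{$\bullet$ Courant's tensor.}
Courant \cite{C} tests the integrability of a maximal isotropic subbundle
of $TM\oplus T^*M$ by a $3$-tensor, which he writes as a cyclic sum. For
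the omni-Lie algebroid of a line bundle the corresponding tensor is a
standard tool; see \cite{V} and \cite[Section~2]{ST}.
Lemma~\ref{lem:closed} is Courant's argument with values in $E$.

\medskip
\noindent\textbf{$\bullet$ Anchors and local Lie algebras.}
Grabowski \cite[Theorem~3]{G} showed that, in rank at least two, a bracket
which is a derivation in each entry has $\CM$-linear anchors.
Lemma~\ref{lem:anchor} is the skew-symmetric case of his result. Its proof
rephrases the linear independence argument of \cite{G} and \cite{CL}.

In rank one the relevant objects are \emph{local Lie algebra} structures,
that is, Lie brackets on $\Gamma(E)$ with
$\supp[u,v]\subset\supp u\cap\supp v$. As in \cite{CL}, the companion
statement for line bundles (Theorem~\ref{thm:line}) relies on the following
classical result. The main theorem does not use it.

\begin{thm}[Kirillov \cite{K}; see also \cite{GL}]\label{thm:K}
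In any local trivialization, a local Lie algebra structure on a line bundle
has the form $[f,g]=\Lambda(\dM f,\dM g)+fZ(g)-gZ(f)$, where $\Lambda$ is a
smooth bivector field and $Z$ is a smooth vector field.
\end{thm}

Thus the outline and two of the three ideas are known, and what we offer is
an economy of proof. We never use the Leibniz identity, the Leibniz rule or
the invariance of the pairing on $\dev E\oplus\jet E$, from which the
properties of Courant's tensor are usually deduced. Nor do we need the
Cartan identities, a connection, a quotient, or a bracket on $\jet E$.
Section~\ref{sec:pairing} recalls the objects that enter the statement, and
Section~\ref{sec:dirac} gives the proof.

\section{The Pairing Between $\dev E$ and $\jet E$}\label{sec:pairing}

An element of the fibre $(\dev E)_m$ is an $\Real$-linear map
$\delta:\Gamma(E)\to E_m$ for which there is a vector
$\alpha(\delta)\in T_mM$, necessarily unique, with
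\begin{equation}\label{eq:der}
\delta(fu)=f(m)\,\delta u+(\alpha(\delta)f)\,u(m),
\qquad f\in\CM,\ u\in\Gamma(E).
\end{equation}
The smooth sections of $\dev E$ are the derivations of $E$, that is, the
operators $\Gamma(E)\to\Gamma(E)$ satisfying \eqref{eq:der} at every point.
They are closed under the commutator $[\cdot,\cdot]_\dev$, and $\alpha$
sends commutators to commutators of vector fields (see \cite{M}).

The fibre $(\jet E)_m$ consists of the $1$-jets $\jetd_mu$ of the sections
$u\in\Gamma(E)$, and $\jetd u$ denotes the section $m\mapsto\jetd_mu$.
Sections whose jets form a basis at $m$ do so near $m$ as well, so $\jet E$
has local frames made of sections $\jetd u$.

If $u=\sum u^ie_i$ in a local frame, then \eqref{eq:der} gives
$$
\delta u=\sum u^i(m)\,\delta e_i+\sum(\alpha(\delta)u^i)\,e_i(m),
$$
where $\delta e_i$ and $\alpha(\delta)$ can be prescribed freely. Hence
$$
\pair{\jetd_mu,\delta}=\delta u
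$$
is a well-defined, smooth and nondegenerate $E$-valued pairing. The Lie
derivative of $\mu\in\Gamma(\jet E)$ along $\delta\in\Gamma(\dev E)$ is
defined by
\begin{equation}\label{eq:lie}
\pair{\Lie_\delta\mu,\varepsilon}
=\delta\pair{\mu,\varepsilon}-\pair{\mu,[\delta,\varepsilon]_\dev},
\qquad\varepsilon\in\Gamma(\dev E).
\end{equation}
It is again a section of $\jet E$, since locally $\mu$ is a sum of terms
$f\jetd u$, and \eqref{eq:lie} gives
$\Lie_\delta(f\jetd u)=(\alpha(\delta)f)\jetd u+f\jetd(\delta u)$.

\section{Dirac Graphs and Lie Algebroids}\label{sec:dirac}

\begin{defi}[\cite{CL}]
The \emph{omni-Lie algebroid} of $E$ is $\omni=\dev E\oplus\jet E$, with the
symmetric $E$-valued form and the bracket of sections given by
\begin{align*}
(\delta+\mu,\varepsilon+\nu)_E
 &=\tfrac12\bigl(\pair{\nu,\delta}+\pair{\mu,\varepsilon}\bigr),\\
\{\delta+\mu,\varepsilon+\nu\}
 &=[\delta,\varepsilon]_\dev+\Lie_\delta\nu-\Lie_\varepsilon\mu
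   +\jetd\pair{\mu,\varepsilon}.
\end{align*}
A \emph{Dirac structure} is a maximal isotropic subbundle $L\subset\omni$
with $\{\Gamma(L),\Gamma(L)\}\subset\Gamma(L)$.
\end{defi}

The graph of a bundle map $\pi:\jet E\to\dev E$ is the subbundle
$L_\pi=\{\pi(\mu)+\mu\mid\mu\in\jet E\}$.

By a \emph{biderivation} we mean a skew-symmetric $\Real$-bilinear bracket
on $\Gamma(E)$ for which every $\ad_u=[u,\cdot\,]$ is a derivation of $E$.
With $a(u)=\alpha(\ad_u)$, this condition reads
\begin{equation}\label{eq:leibniz}
[u,fv]=f[u,v]+(a(u)f)\,v.
\end{equation}
A Lie algebroid structure on $E$ is therefore a biderivation which
satisfies the Jacobi identity and for which $a$ is $\CM$-linear, so that
$a$ is a bundle map $E\to TM$, the anchor. (The anchor then preserves
brackets: apply $\alpha$ to $\ad_{[u,v]}=[\ad_u,\ad_v]_\dev$.)

\begin{lem}\label{lem:graph}
The relation $\pi(\jetd u)=\ad_u$ is a bijection between bundle maps
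$\pi:\jet E\to\dev E$ with isotropic graph and biderivations. Every such
graph satisfies $L_\pi^\perp=L_\pi$, and so is maximal isotropic.
\end{lem}

\begin{proof}
Given $\pi$, put $[u,v]=\pi(\jetd u)v$. The values of the sections
$$
X_u=\ad_u+\jetd u,\qquad u\in\Gamma(E),
$$
fill $L_\pi$, and $2(X_u,X_v)_E=[u,v]+[v,u]$. So if $L_\pi$ is isotropic,
the bracket is a biderivation, and it determines $\pi$.

Conversely, take a biderivation and define $X_u$ by the same formula. For
$\delta\in(\dev E)_m$,
\begin{equation}\label{eq:one}
2\bigl(\delta+\jetd_mu,\,X_v(m)\bigr)_E
=\delta v+[v,u](m)=\bigl(\delta-\ad_u(m)\bigr)v .
\end{equation}
The left side involves $u$ only through $\jetd_mu$. Hence
$\pi(\jetd_mu)=\ad_u(m)$ is a well-defined fibrewise linear map. It is
smooth because it takes each $\jetd u$ to a smooth section. By
\eqref{eq:one} again, $\delta+\mu$ is orthogonal to all $X_v(m)$ exactly
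when $\delta=\pi(\mu)$. This says that $L_\pi^\perp=L_\pi$.
\end{proof}

\begin{lem}\label{lem:closed}
The graph $L_\pi$ of a biderivation is closed under $\{\cdot,\cdot\}$ if and
only if the biderivation satisfies the Jacobi identity.
\end{lem}

\begin{proof}
Since $L_\pi^\perp=L_\pi$, closure means that
$T=2(\{Y_1,Y_2\},Y_3)_E$ vanishes for all sections $Y_i=\delta_i+\mu_i$ of
$L_\pi$. Expand $T$ by \eqref{eq:lie}, and then use the isotropy relation
$-\pair{\mu_1,\delta_3}=\pair{\mu_3,\delta_1}$:
\begin{align}
T&=\pair{\mu_3,[\delta_1,\delta_2]_\dev}
   +\delta_1\pair{\mu_2,\delta_3}-\pair{\mu_2,[\delta_1,\delta_3]_\dev}
   \notag\\
 &\qquad-\delta_2\pair{\mu_1,\delta_3}+\pair{\mu_1,[\delta_2,\delta_3]_\dev}
   +\delta_3\pair{\mu_1,\delta_2}\notag\\
 &=\delta_1\pair{\mu_2,\delta_3}+\pair{\mu_2,[\delta_3,\delta_1]_\dev}
   +\text{c.p.}\label{eq:two}
\end{align}
By its definition, $T(m)$ involves $Y_3$ only through $Y_3(m)$. By the
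cyclic symmetry of \eqref{eq:two}, the same holds for $Y_1$ and $Y_2$. It
therefore suffices to take $Y_i=X_{u_i}$, and then
$$
T=\delta_1\delta_3u_2+[\delta_3,\delta_1]_\dev u_2+\text{c.p.}
 =\delta_3\delta_1u_2+\text{c.p.}
 =[u_3,[u_1,u_2]]+\text{c.p.}\qedhere
$$
\end{proof}

\begin{lem}\label{lem:anchor}
If $\rank(E)\geq2$, the map $a$ of any biderivation is $\CM$-linear.
\end{lem}

\begin{proof}
Suppose that $f(m)=0$, and put $\delta=\ad_{fu}(m)$. By skew-symmetry and
\eqref{eq:leibniz},
\begin{equation}\label{eq:three}
\delta v=-[v,fu](m)=-(a(v)f)(m)\,u(m).
\end{equation}
So the image of $\delta$ lies in $\Real\,u(m)\neq E_m$. If
$\alpha(\delta)$ were nonzero, $\delta$ would be onto, because
$\delta(gv)=(\alpha(\delta)g)\,v(m)$ whenever $g(m)=0$. Hence
$a(fu)(m)=\alpha(\delta)=0$. For arbitrary $f$, apply this to $f-f(m)$ to
get $a(fu)(m)=f(m)\,a(u)(m)$.
\end{proof}

We can now prove the main theorem of \cite{CL}.

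\begin{thm}[Chen--Liu]\label{thm:main}
Let $\rank(E)\geq2$. The formulas
$$
[u,v]=\pi(\jetd u)v,\qquad a(u)=\alpha(\pi(\jetd u))
$$
define a bijection from the Dirac structures $L_\pi\subset\omni$ that are
graphs of bundle maps $\pi:\jet E\to\dev E$ onto the Lie algebroid
structures on $E$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:graph} and \ref{lem:closed}, these Dirac structures
correspond bijectively to the biderivations satisfying the Jacobi identity.
By Lemma~\ref{lem:anchor}, those are exactly the Lie algebroid structures.
\end{proof}

\begin{rmk}
This is the same bijection as in \cite{CL}. Setting $\delta=0$ in
\eqref{eq:one} gives its inverse in closed form:
$\pi(\mu)v=-\pair{\mu,\ad_v}$ for every $\mu\in\jet E$. When $M$ is a
point, Lemmas~\ref{lem:graph} and \ref{lem:closed} are Weinstein's theorem.
\end{rmk}

We turn to line bundles, where Lemma~\ref{lem:anchor} fails.

\begin{ex}[cf.\ \cite{CL}]
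A nonzero Poisson bracket on $\CM=\Gamma(M\times\Real)$ is a biderivation
satisfying the Jacobi identity, so its graph is a Dirac structure. Here
$a(f)$ is the Hamiltonian vector field of $f$. Since $a(1)=0$ and $a\neq0$,
the map $a$ is not $\CM$-linear.
\end{ex}

Lemmas~\ref{lem:graph} and \ref{lem:closed} hold in every rank, so the
second correspondence of \cite{CL} needs no further computation of
brackets. Recall that $\Hom(TM,E)$ is the subbundle of $\jet E$ spanned by
the values of the sections $\dM f\otimes u=\jetd(fu)-f\jetd u$.

\begin{thm}[Chen--Liu]\label{thm:line}
Let $E$ be a line bundle. The formula $[u,v]=\pi(\jetd u)v$ defines a
bijection from the Dirac structures of the form $L_\pi$ onto the local Lie
algebra structures on $E$. The bracket is that of a Lie algebroid if and
only if $\alpha\circ\pi$ vanishes on $\Hom(TM,E)$.
\end{thm}

\begin{proof}
Derivations do not enlarge supports, so by skew-symmetry a biderivation
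satisfies $\supp[u,v]\subset\supp u\cap\supp v$. Conversely,
Theorem~\ref{thm:K} shows that a local Lie bracket satisfies
\eqref{eq:leibniz} in each trivialization, with
$a(u)=\Lambda(\dM u,\cdot\,)+uZ$. These local vector fields agree on
overlaps because \eqref{eq:leibniz} determines them. Thus the local Lie
algebra structures are the biderivations satisfying the Jacobi identity,
and Lemmas~\ref{lem:graph} and \ref{lem:closed} give the bijection. The
last assertion follows from
$a(fu)-fa(u)=\alpha(\pi(\dM f\otimes u))$.
\end{proof}

\end{document}
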